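# A short proof that periodic cyclic homology is sheaf cohomology

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

By a theorem of Grothendieck [9], the de Rham cohomology of a smooth scheme of characteristic zero is the cohomology of the structure sheaf $O$ on its infinitesimal site. Cortiñas introduced an infinitesimal site for associative algebras in [3]. The main theorem of his paper [4] (Theorem 3.0 there) asserts that, for every algebra $A$ over a field of characteristic zero, unital or not,

$$H^q_{inf}(A,O/[O,O])\cong HP_q(A).\tag{1}$$

This note gives a short proof of (1) for all $A$ and all $q\ge1$ (Theorem 2.0). The same argument computes the remaining group:

$$H^0_{inf}(A,O/[O,O])\cong \varprojlim_j HC_{2j}(A),\tag{2}$$

where the limit is taken along the periodicity operator $S$. Thus (1) also holds for $q=0$ whenever $\varprojlim^1 HC_{2j+1}(A)=0$, for instance if $A$ is quasi-free or finite dimensional. **Without some such hypothesis, the case $q=0$ of (1) is false.** We construct an algebra for which its left side is zero and its right side is not (Proposition 3.0). So (2) is the correct form of the theorem in degree zero. Since $HP_0=HP_2$, both periodic groups of any algebra are still infinitesimal cohomology groups.

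The proof uses the complex of sheaves

$$K:\quad O/[O,O]\xrightarrow{\ d\ }\Omega^1_\natural\xrightarrow{\ b\ }O\xrightarrow{\ d\ }\Omega^1_\natural\xrightarrow{\ b\ }O\xrightarrow{\ d\ }\cdots,\tag{3}$$

a truncation of the $X$-complex of Cuntz and Quillen. One contracting homotopy shows that every term of $K$ except the first has zero cohomology. A double complex then identifies the cohomology of the first term with that of $K$ evaluated on a completed presentation of $A$.

The argument in [4] is different. It describes the cosimplicial cylinder by differential forms through the tubular neighborhood theorem, and reduces it to a de Rham complex by a perturbation lemma. It then compares the latter with (3), using the harmonic decomposition and explicit homotopy equivalences. None of these steps is needed here. Our only substantial input is the Cuntz–Quillen description of cyclic homology by quasi-free presentations, on which [4] also relies.

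The double complex and the homotopy are adapted from Bhatt and de Jong's proof of the crystalline–de Rham comparison [1, 2.12–2.16]; see also [5, Prop. 7.9] for the commutative vanishing theorem. The complex (3) appears in [4]. So does the vanishing of the cohomology of $O$ and of $\Omega^1_\natural$, which is derived in §5 there from the cylinder calculations. What we add is that this vanishing has a direct proof and implies the main theorem. Formula (2) is close to Quillen's description of $HC_{2j}(A)$ as a limit over free presentations [12]. Ivanov and Mikhailov [10] extend that description to the first derived limit for augmented algebras, using a related vanishing principle.

Section 1 fixes notation and states the Cuntz–Quillen theorem. Section 2 contains the proof. Section 3, on which the proof does not depend, gives the counterexample in degree zero.

## 1. Notations and definitions

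**Conventions 1.0.** Algebras are associative algebras over a field $k$, not necessarily unital, and $\tilde B=B\oplus k$ is the unitalization of $B$. An algebra $R$ is *quasi-free* if homomorphisms out of $R$ lift along surjections with square-zero kernel. A coproduct of quasi-free algebras is quasi-free, since one can lift on each factor. A *presentation* of $A$ is a surjection $R\to A=R/I$ with $R$ quasi-free. The tensor algebra $TA\to A$ is a functorial presentation.

Let $d:B\to\Omega^1B=\tilde B\otimes B$, $dy=1\otimes y$, be the universal derivation into a $B$-bimodule. We use three functors of $B$:

$$O(B)=B,\qquad O_\natural(B)=B/[B,B],\qquad \Omega^1_\natural(B)=\Omega^1B/[B,\Omega^1B].$$

Like $\Omega^1_\natural$, the functor $O$ is a quotient of $\Omega^1$. Indeed $B\cdot\Omega^1B=B\otimes B$, so $d$ induces a natural isomorphism

$$O(B)\cong\Omega^1B/B\cdot\Omega^1B.\tag{4}$$

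**Infinitesimal cohomology 1.1.** Fix a presentation $A=R/I$. Let $Q^m=R*\dots*R$ be the coproduct of $m+1$ copies of $R$, and write $r_l$ for the element $r\in R$ placed in the $l$-th copy ($0\le l\le m$). A monotone map $\alpha:[m]\to[m']$ acts by $r_l\mapsto r_{\alpha(l)}$. This makes $Q^\bullet$ a cosimplicial algebra, with cofaces $\partial^i$ and codegeneracies $\mu^j$.

Let $J_m$ be the kernel of the map $Q^m\to A$, $r_l\mapsto r+I$. Each $Q^m\to A$ is a presentation, and the cofaces and codegeneracies cover the identity of $A$. For a functor $G$ from algebras to vector spaces, put

$$C^m(G)=\varprojlim_n G(Q^m/J_m^n),\qquad \partial=\sum_{i=0}^{m+1}(-1)^i\partial^i:C^m(G)\to C^{m+1}(G).$$

By definition [4, 1.3], $H^*_{inf}(A,G)$ is the cohomology of $C(G)$. For its interpretation as sheaf cohomology on the site of nilpotent extensions of $A$, see [3, §5]. We shall use only the definition.

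**The $X$-complex 1.2.** For an algebra $B$, let $X(B)$ be the $\mathbb Z/2$-graded complex with $X_0(B)=B$ and $X_1(B)=\Omega^1_\natural(B)$. Its boundaries are $d:X_0\to X_1$ and $b:X_1\to X_0$, where $b(x\,dy)=xy-yx$. The image of $b$ is $[B,B]$ and $db=0$, so $d$ factors through $O_\natural(B)$. This defines the cochain complex of functors (3), with

$$K^0=O_\natural,\qquad K^{2i-1}=\Omega^1_\natural,\qquad K^{2i}=O\qquad(i\ge1).$$

**Theorem 1.3** (Cuntz–Quillen [6], [7]). *Assume $\operatorname{char}k=0$, and let $A=R/I$ be a presentation. There are isomorphisms*

$$H_q\big(\varprojlim_nX(R/I^n)\big)\cong HP_q(A),\qquad \varprojlim_nH_0\big(X(R/I^n)\big)\cong\varprojlim_jHC_{2j}(A),$$

*natural with respect to maps of presentations.*

Both isomorphisms come from the homotopy equivalence between the $I$-adic tower of $X(R)$ and the Hodge tower of $A$. In [6] algebras are unital. The form above is obtained by applying the result to $\tilde R\to\tilde A$ and splitting off the contribution of $k$.

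## 2. Infinitesimal cohomology v. periodic homology

This section proves the comparison theorem.

**Theorem 2.0.** *Let $A$ be any algebra over a field of characteristic zero.*

*i) For every $q\ge1$ there is a natural isomorphism $H^q_{inf}(A,O/[O,O])\cong HP_q(A)$.*

*ii) There is a natural isomorphism $H^0_{inf}(A,O/[O,O])\cong\varprojlim_jHC_{2j}(A)$, and hence an exact sequence*

$$0\to{\varprojlim_j}^1HC_{2j+1}(A)\to HP_0(A)\to H^0_{inf}(A,O/[O,O])\to0.\tag{5}$$

We need one lemma, which holds in any characteristic.

**Lemma 2.1.** *The complexes $C(O)$ and $C(\Omega^1_\natural)$ are contractible.*

*Proof.* A derivation of $Q^m$ into a bimodule $M$ is the same as an algebra section of the square-zero extension $Q^m\oplus M\to Q^m$. It can therefore be prescribed independently on each copy of $R$. Hence, for $0\le j\le m+1$, there is a unique bimodule endomorphism $p_j$ of $\Omega^1Q^m$ with

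$$p_j(dr_l)=\begin{cases}dr_l& l\ge j,\\ 0& l<j.\end{cases}$$

Evaluating on the bimodule generators $dr_l$, we find

$$p_0=1,\qquad p_{m+1}=0,\qquad p_j\partial^i=\begin{cases}\partial^ip_j& j\le i,\\ \partial^ip_{j-1}& j>i.\end{cases}\tag{6}$$

Let $G$ be $O$ or $\Omega^1_\natural$. We check that $p_j$ acts on $C^m(G)$. Write $Q=Q^m$ and $J=J_m$. The composite

$$Q\xrightarrow{\ p_jd\ }\Omega^1Q\longrightarrow\Omega^1(Q/J^n)$$

is a derivation into a bimodule annihilated by $J^n$ on both sides. By the Leibniz rule it vanishes on $J^{2n}$. Thus $p_j$ induces a bimodule map $\Omega^1(Q/J^{2n})\to\Omega^1(Q/J^n)$. By (4) and the definition of $\Omega^1_\natural$, this descends to a map $G(Q/J^{2n})\to G(Q/J^n)$. All these spaces are quotients of $\Omega^1Q$, so the induced maps are compatible as $n$ varies. In the limit they give operators $p_j$ on $C^m(G)$ which still satisfy (6).

Now define

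$$h_j=\mu^jp_{j+1}:C^{m+1}(G)\to C^m(G)\quad(0\le j\le m),\qquad h=\sum_{j=0}^m(-1)^jh_j.$$

By (6) and the cosimplicial identities, on $C^m(G)$ we have

$$h_j\partial^i=\begin{cases}\partial^ih_{j-1}& i<j,\\ p_j& i=j,\\ p_{j+1}& i=j+1,\\ \partial^{i-1}h_j& i>j+1.\end{cases}$$

Multiply by $(-1)^{i+j}$ and sum over $0\le i\le m+1$ and $0\le j\le m$. The first and last cases together give $-\partial h$. Therefore

$$h\partial+\partial h=\sum_{j=0}^m(p_j-p_{j+1})=p_0-p_{m+1}=1.\qquad\square$$

*Proof of Theorem 2.0.* For a presentation $A=R/I$, put $\hat K(R,I)=\varprojlim_nK(R/I^n)$. Theorem 1.3 gives isomorphisms, natural in the presentation,

$$H^q(\hat K(R,I))\cong\mathcal H^q:=\begin{cases}HP_q(A)& q\ge1,\\ \varprojlim_jHC_{2j}(A)& q=0.\end{cases}\tag{7}$$

For $q\ge2$ this is immediate. For $q=1$ we need in addition that $\varprojlim R/I^n\to\varprojlim O_\natural(R/I^n)$ is onto. This holds because the kernels $[R/I^n,R/I^n]$ form a tower of surjections. For $q=0$ we use that $H^0(K(B))=H_0(X(B))$ for every $B$, and that kernels commute with inverse limits.

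Consider the first quadrant double complex

$$D^{m,q}=C^m(K^q)=\varprojlim_nK^q(Q^m/J_m^n)\qquad(m,q\ge0).$$

We compute the cohomology of its total complex in two ways.

First fix $q$. For $q\ge1$, the complex $D^{\bullet,q}$ is $C(O)$ or $C(\Omega^1_\natural)$, and is acyclic by Lemma 2.1. So the projection $\operatorname{Tot}D\to D^{\bullet,0}=C(O_\natural)$ is a quasi-isomorphism.

Next fix $m$. We have $D^{m,\bullet}=\hat K(Q^m,J_m)$, whose cohomology in degree $q$ is $\mathcal H^q$ by (7). Every coface is a map of presentations covering the identity of $A$, so it induces the identity of $\mathcal H^q$. The complex $(H^q(D^{m,\bullet}),\partial)_{m\ge0}$ is therefore

$$\mathcal H^q\xrightarrow{\ 0\ }\mathcal H^q\xrightarrow{\ 1\ }\mathcal H^q\xrightarrow{\ 0\ }\mathcal H^q\xrightarrow{\ 1\ }\cdots.$$

So the projection $\operatorname{Tot}D\to D^{0,\bullet}=\hat K(R,I)$ is also a quasi-isomorphism.

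Altogether,

$$H^q_{inf}(A,O_\natural)\cong H^q(\operatorname{Tot}D)\cong H^q(\hat K(R,I))\cong\mathcal H^q.$$

These isomorphisms are natural in the presentation, and hence in $A$. Finally, (5) is the Milnor sequence for $HP_0$ [11, 5.1.9], with its last term rewritten by means of the case $q=0$. $\square$

**Remark 2.2.** The first term of (5) vanishes if the tower $\{HC_{2j+1}(A)\}$ satisfies the Mittag-Leffler condition. This is so if $A$ is finite dimensional. It is also so if $HH_q(A)=0$ for large $q$, since $S$ is then eventually bijective; in particular it is so if $A$ is quasi-free. For all these algebras (1) holds in every degree $q\ge0$.

## 3. The case of degree zero

We show here that part ii) of Theorem 2.0 cannot be replaced by (1). No novelty is claimed for the fact that the $\varprojlim^1$ term of the Milnor sequence can be nonzero (compare [8]). The example below also makes the $\varprojlim$ term vanish, which rules out even a nonnatural isomorphism.

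**Proposition 3.0.** *Over any field $k$ of characteristic zero there is an algebra $A$ such that*

$$H^0_{inf}(A,O/[O,O])=0\qquad\text{and}\qquad HP_0(A)\cong\Big(\prod_{n\ge1}k\Big)\Big/\Big(\bigoplus_{n\ge1}k\Big)\ne0.$$

*Proof.* Let $W_n$ be the $n$-th Weyl algebra. Let $\Gamma$ be the algebra of $\mathbb N\times\mathbb N$ matrices over $k$ with finitely many nonzero entries in each row and each column, and let $M_\infty\subset\Gamma$ be the ideal of finite matrices. We use three standard facts.

a) $HH_q(W_n)=0$ for $q\ne2n$ [13, Theorem 2], and the unit map induces $HP_*(k)\cong HP_*(W_n)$ [2].

b) An extension whose kernel has local units gives a natural long exact sequence in cyclic homology, compatible with $S$ [14]. For unital $W$, the corner inclusion induces $HC_*(W)\cong HC_*(M_\infty\otimes W)$ [11].

c) $HC_*(\Gamma)=0$. This is the Eilenberg swindle: the endomorphism $\phi(x)=\operatorname{diag}(x,x,\dots)$, defined by a bijection $\mathbb N\times\mathbb N\cong\mathbb N$, satisfies $1+\phi_*=\phi_*$ on cyclic homology.

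By a) and Connes' exact sequence, $HC_q(W_n)=0$ for $q<2n$, and $S:HC_{q+2}(W_n)\to HC_q(W_n)$ is bijective for $q\ge2n$. In the latter range $HC_q(W_n)=HP_q(W_n)$. Thus the unit map $u_q:HC_q(k)\to HC_q(W_n)$ is bijective for $q\ge2n$, and has zero target for $q<2n$.

Put

$$E_n=\Gamma\otimes1+M_\infty\otimes W_n\subset\Gamma\otimes W_n,\qquad \Sigma=\Gamma/M_\infty.$$

The inclusion $\Gamma\subset E_n$ gives a map of extensions

$$\begin{array}{ccccccccc}0&\to&M_\infty&\to&\Gamma&\to&\Sigma&\to&0\\ &&\downarrow&&\downarrow&&\|\\ 0&\to&M_\infty\otimes W_n&\to&E_n&\to&\Sigma&\to&0.\end{array}$$

By b) and c), the top row identifies $HC_{q+1}(\Sigma)$ with $HC_q(k)$. By naturality, the long exact sequence of the bottom row becomes

$$\cdots\to HC_q(k)\xrightarrow{u_q}HC_q(W_n)\to HC_q(E_n)\to HC_{q-1}(k)\xrightarrow{u_{q-1}}HC_{q-1}(W_n)\to\cdots.$$

Every $u_q$ is onto, so $HC_q(E_n)\cong\ker u_{q-1}$, compatibly with $S$. Hence $HC_q(E_n)$ is $k$ for $q=1,3,\dots,2n-1$ and is zero otherwise, and $S$ is bijective between consecutive nonzero groups.

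Let $A=\bigoplus_{n\ge1}E_n$. Cyclic homology preserves finite products of unital algebras and filtered colimits. Therefore

$$HC_{2j}(A)=0,\qquad HC_{2j+1}(A)=\bigoplus_{n>j}k,$$

and $S$ acts on the odd groups by the inclusions. Theorem 2.0 ii) now gives $H^0_{inf}(A,O/[O,O])=0$ and $HP_0(A)\cong\varprojlim^1_j\bigoplus_{n>j}k$. To compute the last group, apply the six-term sequence of $\varprojlim$ and $\varprojlim^1$ to the exact sequence of towers

$$0\to\bigoplus_{n>j}k\to\bigoplus_{n\ge1}k\to\bigoplus_{1\le n\le j}k\to0.$$

The middle tower is constant, so the group in question is the cokernel of $\bigoplus_{n\ge1}k\to\prod_{n\ge1}k$. $\square$

**Remark 3.1.** The discrepancy with [4] arises in the second part of the proof of Theorem 3.0 there, where the completed $X$-complex and its truncation are said to have the same cohomology. In degree zero this identifies $\varprojlim O_\natural(R/I^n)$ with the cokernel of

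$$b:\varprojlim\Omega^1_\natural(R/I^n)\to\varprojlim R/I^n.$$

The former is in fact the quotient by the *closure* of the image of $b$ in the inverse limit topology. Proposition 3.0 shows that this image need not be closed. Positive degrees are not affected.
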